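\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbb{K}}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tp}{end}

\title[Finite quotients of Veronese varieties]
{Finite quotients of Veronese varieties\\ and the Koszul property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
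Let $G$ be a finite group of order $d$ acting on a polynomial ring $R$, or more generally on a Koszul algebra, in characteristic zero. We study the algebra $\A_G(R)=\bigoplus_k R^G_{kd}$. We prove that it is Koszul unless $d$ is odd and all Sylow subgroups of $G$ are cyclic. In particular, in every dimension, the monomial projection of the Veronese variety parameterized by the degree $d$ invariants of an abelian group $G$ has a Koszul coordinate ring, unless $G$ is cyclic of odd order. Every nontrivial cyclic group of odd order is a true exception, and so are infinitely many non-abelian groups. For all $G$, we show that $\A_G(R)$ is defined by quadrics and cubics and that its proper Veronese subalgebras are Koszul.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite group of order $d$ acting linearly on $R=\kk[x_0,\dots,x_n]$. The line bundle $\mathcal O(d)$ descends to the quotient $\PP^n/G$, where its section ring is
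\[
\A_G(R)=\bigoplus_{k\ge0}R^G_{kd}.
\]
If $G$ is abelian, this algebra is generated by monomials of degree $d$ in suitable coordinates. It is then the homogeneous coordinate ring of a monomial projection $X^G_{n,d}$ of the Veronese variety. Veronese algebras are Koszul \cite{BF}, and it is natural to ask whether their finite quotients $\A_G(R)$ are Koszul as well.

Kannan, Pattanayak and Sardar \cite{KPS} deduced from the Erd\H{o}s--Ginzburg--Ziv theorem that $\A_G(R)$ is generated in degree one when $G$ is solvable or generated by pseudo-reflections. For arbitrary $G$, Chu, Hu and Kang \cite{CHK} obtained the same conclusion with $d!$ in place of $d$. For abelian $G$, Colarte-G\'omez \cite[Theorem 3.2.6]{Col} showed that the relations have degree at most $3$. Colarte-G\'omez, Mir\'o-Roig and Nicklasson \cite{CMN} then asked which abelian groups give quadratic or Koszul algebras. They settled the case $n=2$, constructed Koszul examples in higher dimension by repeating variables, and stated two conjectures about the general case. For Veronese subalgebras $\A_G(R)^{(t)}$, quadratic Gr\"obner bases and linear syzygies are known when $t$ exceeds a bound that grows with $n$; see \cite{ERT}, \cite[Section 4]{CMN} and \cite{HK}.

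Our main result (Theorem \ref{thm:main}) holds in every dimension, does not require $G$ to be abelian, and allows $R$ to be any Koszul algebra. It says that
\begin{center}
\emph{$\A_G(R)$ is Koszul unless $d$ is odd and all Sylow subgroups of $G$ are cyclic.}
\end{center}
Thus every group of even order, and every non-cyclic abelian group, gives Koszul algebras. Some restriction is necessary: cubic relations occur for all cyclic groups of odd order $d\ge3$, and also for the non-abelian groups of order $3q$ with $q\equiv1\pmod 3$ prime (Example \ref{ex:odd}). This determines the abelian groups all of whose representations give Koszul algebras, and it proves \cite[Conjecture 5.1]{CMN} for even $d$, with Koszul in place of quadratic (Corollary \ref{cor:abelian} and Remark \ref{rem:CMN}). With no hypothesis on $G$, we prove that $\A_G(R)^{(t)}$ is Koszul for all $t\ge2$ (Corollary \ref{cor:rate}).

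The proof rests on a bound for the resolution of the residue field over a ring of invariants (Theorem \ref{thm:bound}). The underlying induction on regularities comes from Bruns, Conca and R\"omer \cite{BCR} and from Chardin and Symonds \cite{CS}. Their estimates lose one degree at each homological step, which is too much for our purpose. We avoid this loss by treating the generators of each syzygy module as new variables.

\vspace{0.15cm}
The paper has four further sections. Section \ref{sec:prelim} fixes notation and recalls the facts on Koszul algebras that we use. In Section \ref{sec:gen}, we study the ideal generated by the invariants of a fixed degree, using a variant of the Dedekind--Mertens lemma to pass from a subgroup to the whole group. In Section \ref{sec:koszul}, we turn these results into bounds for resolutions, prove the main theorem and give the examples. Section \ref{sec:open} lists what remains open.

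\section{Notation and preliminaries}\label{sec:prelim}
The field $\kk$ is algebraically closed of characteristic zero; see Remark \ref{rem:char} for positive characteristic. Unless stated otherwise, a \emph{graded algebra} is a finitely generated commutative algebra $C=\bigoplus_{j\ge0}C_j$ with $C_0=\kk$, and modules are graded and finitely generated. We write $C_+=\bigoplus_{j>0}C_j$, and we call $C$ \emph{standard graded} if it is generated by $C_1$. The product of two subspaces is the span of the products of their elements.

For a $C$-module $M$, we set
\[
\tp M=\sup\{j\mid M_j\ne0\},\qquad t_i^C(M)=\tp\Tor^C_i(M,\kk),
\]
and $\reg_CM=\sup_i\,(t_i^C(M)-i)$. The Veronese module $M^{(c)}$ has $M_{kc}$ in degree $k$.

\begin{definition}
A graded algebra $C$ is \emph{Koszul} if $t_i^C(\kk)\le i$ for all $i$. It is \emph{quadratic} if it is standard graded and its defining ideal is generated by quadrics.
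\end{definition}

The degrees of the minimal generators and relations of $C$ are at most $t_1^C(\kk)$ and $t_2^C(\kk)$, respectively. Hence Koszul algebras are quadratic. Tensor products of Koszul algebras are Koszul. We shall also use the following known facts.

\begin{proposition}\label{prop:known}
Let $D$ be a Koszul algebra.
\begin{enumerate}[(i)]
\item If $M$ is a $D$-module of finite length, then $\reg_DM\le\tp M$.
\item For $c\ge1$ the algebra $D^{(c)}$ is Koszul, and $\reg_{D^{(c)}}D(-a)^{(c)}\le\lceil a/c\rceil$ for all $a\in\ZZ$.
\item A quotient $A$ of $D$ with $\reg_DA\le1$ is Koszul.
\item If $S=\Sym(D_1)$, then $t_i^S(D)\le2i$ for all $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows by induction on the length. For (ii) and (iii), see \cite[Theorems 3.5 and 3.2]{CDR}. For (iv), see \cite{ACI}.
\end{proof}

The long exact sequence of $\Tor$ gives the usual inequalities for regularity in short exact sequences. It also shows that, for an exact complex $\cdots\to M_1\to M_0\to M\to0$ of $C$-modules,
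\begin{equation}\label{eq:complex}
t_q^C(M)\le\max_{0\le i\le q}t^C_{q-i}(M_i).
\end{equation}
Let $D'=D[y_1,\dots,y_r]$ with $\deg y_j=1$, and let $M$ be a $D'$-module which is finite over $D$. Then
\begin{equation}\label{eq:variables}
\reg_{D'}M\le\reg_DM.
\end{equation}
For $r=1$ this follows from the exact sequence $0\to M[y_1](-1)\to M[y_1]\to M\to0$, and the general case follows by induction.

The next lemma is \cite[Theorem 3.6]{CDR} for a finite homomorphism that need not be surjective.

\begin{lemma}\label{lem:transfer}
Let $D\to C$ be a finite homomorphism of graded algebras, with $D$ Koszul. If $c\geq 1$ is an integer and $t_i^D(C)\le c(i+1)$ for all $i\ge0$, then $C^{(c)}$ is Koszul.
\end{lemma}
\begin{proof}
Apply the exact functor $(-)^{(c)}$ to the minimal resolution of $C$ over $D$. By Proposition \ref{prop:known}(ii) and (\ref{eq:complex}), we get $\reg_{D^{(c)}}C^{(c)}\le1$. In particular, $C^{(c)}$ is a quotient of the Koszul algebra $D^{(c)}\otimes\Sym(C_c)$. We conclude by (\ref{eq:variables}) and Proposition \ref{prop:known}(iii).
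\end{proof}

From now on, $G$ is a finite group of order $d$. A \emph{$G$-algebra} is a standard graded algebra $R$ on which $G$ acts by graded automorphisms. The action need not be faithful. We set $\A_G(R)=(R^G)^{(d)}$.

For $e\ge1$, let $G_e=G\times\mu_e$, where an $e$-th root of unity $\zeta\in\mu_e$ acts in degree $j$ as multiplication by $\zeta^j$. Thus $R^{G_e}=\bigoplus_kR^G_{ke}$ carries the grading inherited from $R$, and dividing its degrees by $e$ gives $(R^G)^{(e)}$. Averaging over $G_e$ is an $R^{G_e}$-linear projection of $R$ onto $R^{G_e}$.

\section{Ideals generated by invariants of a fixed degree}\label{sec:gen}

\subsection{Norms and zero-sum constants}
We begin with the quantity that controls our homological estimates.

\begin{definition}
We denote by $s_e(G)$ the least integer $s\ge e$ such that $R_s=R^G_eR_{s-e}$ for every $G$-algebra $R$. If there is none, we set $s_e(G)=\infty$.
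\end{definition}

It follows that $R_j=R_e^GR_{j-e}$ for all $j\ge s_e(G)$. If $G$ is abelian, $R_1$ has a basis of eigenvectors. Then $s_e(G)$ is the least $s$ such that every sequence of $s$ characters of $G$ has $e$ terms with trivial product. The theorem of Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} gives $s_d(G)\le2d-1$ for abelian $G$. Reiher's solution of the Kemnitz conjecture \cite{Re} gives
\begin{equation}\label{eq:reiher}
s_p\big((\ZZ/p)^2\big)=4p-3\qquad\text{for every prime }p.
\end{equation}

To transfer such bounds from a subgroup which need not be normal, we use a variant of the classical Dedekind--Mertens lemma (see \cite{HH}). For a polynomial $f\in R[y_1,\dots,y_r]$, let $c(f)\subset R$ be the $\kk$-span of its coefficients.

\begin{lemma}\label{lem:DM}
Let $\ell,f\in R[y_1,\dots,y_r]$ be homogeneous in the $y_j$, of degrees $1$ and $k$. Then $c(\ell)^{k+1}c(f)\subseteq c(\ell)^kc(\ell f)$.
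\end{lemma}
\begin{proof}
Take $a,b\in\kk^r$ and write $f(a+\lambda b)=\sum_{i=0}^kf_i\lambda^i$, with $f_{-1}=0$. The coefficient of $\lambda^i$ in $(\ell f)(a+\lambda b)$ is $p_i=\ell(a)f_i+\ell(b)f_{i-1}$, and it lies in $c(\ell f)$. By induction on $i$,
\[
\ell(a)^{i+1}f_i=\ell(a)^ip_i-\ell(b)\,\ell(a)^if_{i-1}\in c(\ell)^ic(\ell f).
\]
Now $f_k=f(b)$. The values $f(b)$ span $c(f)$. Since the characteristic is zero, the powers $\ell(a)^{k+1}$ span $c(\ell)^{k+1}$.
\end{proof}

\begin{proposition}\label{prop:norm}
If $H\subseteq G$ is a subgroup of index $m$, then
\[
s_{me}(G)\le s_e(H)+2(m-1)e.
\]
In particular, $s_d(G)\le2d-1$ for every finite group $G$ of order $d$.
\end{proposition}
\begin{proof}
We may assume that $s=s_e(H)$ is finite. Let $R$ be a $G$-algebra, set $U=R_e^H$, and let $\ell$ be a linear form in auxiliary variables whose coefficients form a basis of $U$. The group $G$ acts on polynomials in these variables through their coefficients. Choose representatives $g_1=1,g_2,\dots,g_m$ of the left cosets of $H$, and put
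\[
\ell_i=g_i\ell,\qquad U_i=g_iU=c(\ell_i),\qquad P_i=\ell_i\ell_{i+1}\cdots\ell_m,\qquad P_{m+1}=1.
\]
Since $G$ permutes the $\ell_i$, we have $c(P_1)\subseteq R^G_{me}$.

For $j\ge s$ we have $R_j=U_iR_{j-e}$. Hence $R_j=U_i^{m-i+1}R_{j-(m-i+1)e}$ whenever $j\ge s+(m-i)e$. As $P_{i+1}$ has degree $m-i$ in the auxiliary variables, Lemma \ref{lem:DM} yields
\begin{equation}\label{eq:step}
c(P_{i+1})R_j\subseteq c(P_i)R_{j-e}\qquad\text{for }j\ge s+(m-i)e.
\end{equation}
We apply (\ref{eq:step}) for $i=m,m-1,\dots,1$, each time with $j=s+(m+i-2)e$. This gives $R_{s+2(m-1)e}\subseteq c(P_1)R$, as required. For the last assertion, take $H=1$ and $e=1$.
\end{proof}

\subsection{Groups containing a Klein four-group}
If $G$ contains $(\ZZ/2)^2$, then Proposition \ref{prop:norm} and (\ref{eq:reiher}) give $s_{d/2}(G)\le d+1$. We need to gain one more degree. This becomes possible if we also allow the invariants of degree $d$.

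\begin{proposition}\label{prop:klein}
If $G$ has a subgroup $H\cong(\ZZ/2)^2$, then every $G$-algebra $R$ satisfies
\[
R_d=R^G_{d/2}R_{d/2}+R_d^G.
\]
\end{proposition}
\begin{proof}
We keep the notation of the previous proof, with $e=2$, $s=5$ and $d=4m$. Let $J$ be the ideal of $R$ generated by $R^G_{2m}$. For $i\ge2$ we have $2m+2i\ge5+2(m-i)$. So we can apply (\ref{eq:step}) for $i=m,\dots,2$ with $j=2m+2i$, and we obtain
\[
R_{4m}=c(P_2)R_{2m+2}=c(P_2)\,U^{m-1}R_4.
\]
Consider a product of four $H$-eigenvectors in $R_1$. Either two of them have the same character, or all four characters of $H$ occur and the product is $H$-invariant. Thus $R_4=UR_2+R_4^H$. By Lemma \ref{lem:DM}, we have $c(P_2)U^m\subseteq c(P_1)U^{m-1}\subseteq J$. It remains to show that $c(P_2)U^{m-1}R_4^H\subseteq J+R^G_{4m}$.

For $u,v\in U$ and $z\in R_4^H$, write $u_i=g_iu$, $v_i=g_iv$ and $z_i=g_iz$. The space $c(P_2)U^{m-1}R_4^H$ is spanned by the elements $z_1u_1^{m-1}v_2\cdots v_m$. Fix one of them and set
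\[
\delta_i=\prod_{j\ne i}(u_iv_j-v_iu_j).
\]
The group $G$ permutes the triples $(u_i,v_i,z_i)$, so $\sum_iz_i\delta_i\in R^G_{4m}$. It is therefore enough to prove the following congruences modulo $J$:
\begin{equation}\label{eq:congruences}
\delta_1\equiv m\,u_1^{m-1}v_2\cdots v_m,\qquad z_1\delta_1\equiv z_i\delta_i\quad(2\le i\le m).
\end{equation}

For the first one, write $\prod_{j\ge2}(v_j+\lambda u_j)=\sum_{k=0}^{m-1}h_k\lambda^k$. Then
\[
\delta_1=\sum_{k=0}^{m-1}(-v_1)^ku_1^{m-1-k}h_k.
\]
The coefficients of $\prod_{j\ge1}(v_j+\lambda u_j)$ are invariants of degree $2m$. This means that $-v_1h_k\equiv u_1h_{k-1}$ for $1\le k\le m-1$. So each of the $m$ summands of $\delta_1$ is congruent to $u_1^{m-1}h_0=u_1^{m-1}v_2\cdots v_m$.

For the second one, fix $i\ge2$ and consider the binary form
\[
Q(X,Y)=\prod_{j\ne1,i}(Xv_j-Yu_j)
\]
of degree $m-2$ with coefficients in $R$. The sum $\sum_kz_kQ(u_k,v_k)$ is an $R$-linear combination of the elements $\sum_kz_ku_k^av_k^{m-2-a}$. These are invariants of degree $2m$, so the sum lies in $J$. Its terms with $k\ne1,i$ vanish, and hence
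\[
z_1Q(u_1,v_1)+z_iQ(u_i,v_i)\in J.
\]
Multiplying by $u_1v_i-v_1u_i$, we get $z_1\delta_1-z_i\delta_i\in J$. This proves (\ref{eq:congruences}).
\end{proof}

\section{Koszulness of finite quotients of Veronese varieties}\label{sec:koszul}
We first bound the resolution of the residue field over $R^{G_e}$. The hypothesis below concerns all $G$-algebras, because the proof applies it to polynomial extensions of $R$.

\begin{theorem}\label{thm:bound}
Let $e,s,N$ be positive integers with $e\mid N$ and $s\le N$. Assume that $R'_s\subseteq(R'^{\,G_e})_+R'$ for every $G$-algebra $R'$. If $R$ is a Koszul $G$-algebra and $C=R^{G_e}$, then
\[
t_i^C(\kk)\le(i-1)N+s\qquad\text{for all }i\ge1.
\]
\end{theorem}
\begin{proof}
We start with a statement about modules.

\vspace{0.1cm}
\noindent{\bf Claim.} Let $Z$ be a graded $R$-module with a compatible action of $G$. Assume that $Z$ is generated in degrees at most $a$, where $a\equiv1\pmod e$. Then $Z_j\subseteq C_+Z+RZ^{G_e}$ for all $j\ge a+s-1$.

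\vspace{0.1cm}
Let $W=Z_a$, and consider the $G$-algebra $R'=R\otimes\Sym(W)$ with $W$ placed in degree one. We apply the hypothesis to $R'$ and take the part that is linear in $W$. This gives
\[
R_{s-1}\otimes W\ \subseteq\ C_+R\otimes W+\sum_{k\ge1}R\cdot(R_{ke-1}\otimes W)^G.
\]
The multiplication map $R\otimes W\to Z$ is $R$-linear and $G$-equivariant, and its image is $Z_{\ge a}$. It sends $(R_{ke-1}\otimes W)^G$ into $Z^G_{a+ke-1}$, which lies in $Z^{G_e}$ because $a\equiv1\pmod e$. The Claim follows.

Let $F$ be the minimal free resolution of $\kk$ over $C$, and let $E=R\otimes_CF$. The group $G_e$ acts on $E$ through the first factor, and $E^{G_e}=F$. Since $F$ lives in degrees divisible by $e$, the action of $\mu_e$ on $E$ is the one given by the grading. Set
\[
Z_0=R_+,\qquad Z_q=\ker(E_q\to E_{q-1})\quad(q\ge1),
\]
and let $B_q$ be the image of $E_{q+1}\to E_q$. By exactness of $F$, the module $\Omega_q=Z_q^{G_e}$ is the image of $F_{q+1}\to F_q$. Hence $B_q=R\Omega_q$. The quotient $Z_q/B_q$ equals $R_+/C_+R$ for $q=0$ and $\Tor_q^C(R,\kk)$ for $q\ge1$. In both cases it is annihilated by $C_+$.

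Averaging over $G_e$ shows that $\Omega_q\cap R_+\Omega_q=C_+\Omega_q$. Therefore $\Omega_q/C_+\Omega_q\cong B_q/R_+B_q$, so $E_{q+1}\to B_q$ is a minimal free cover. Consequently,
\begin{equation}\label{eq:cover}
t_{q+1}^C(\kk)=t_0^R(B_q),\qquad\reg_RZ_{q+1}\le\reg_RB_q+1.
\end{equation}

We now prove by induction on $q$ that
\[
\reg_RZ_q\le qN+1\qquad\text{and}\qquad\reg_RB_q\le qN+s.
\]
The first inequality holds for $q=0$ because $R$ is Koszul. Suppose that it holds for some $q$. By the Claim with $a=qN+1$, the module $Z_q/B_q$ vanishes in degrees $\ge qN+s$. By Proposition \ref{prop:known}(i),
\[
\reg_RB_q\le\max\{\reg_RZ_q,\ \reg_R(Z_q/B_q)+1\}\le qN+s.
\]
Then (\ref{eq:cover}) gives $\reg_RZ_{q+1}\le qN+s+1\le(q+1)N+1$, which completes the induction. The theorem follows from the equality in (\ref{eq:cover}).
\end{proof}

\begin{remark}
The ideal generated by $R^G_+$ always contains $R_d$ \cite{Fl,Fo}. Taking $e=1$ and $s=N=d$, we obtain $t_i^{R^G}(\kk)\le id$ for every Koszul $G$-algebra $R$. For polynomial rings, the cases $i=1$ and $i=2$ are the bounds of Noether and Derksen \cite{De}, while \cite[Theorem 1.3]{CS} gives $id+i-2$ for $i\ge2$.
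\end{remark}

\begin{corollary}\label{cor:rate}
Let $G$ be any finite group, let $R$ be a Koszul $G$-algebra, and set $A=\A_G(R)$. Then $t_i^A(\kk)\le2i-1$ for all $i\ge1$. In particular, $A$ is standard graded, its ideal is generated by quadrics and cubics, and $A^{(t)}$ is Koszul for every $t\ge2$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:norm}, Theorem \ref{thm:bound} applies with $e=d$, $s=2d-1$ and $N=2d$. It gives $d\cdot t_i^A(\kk)\le2id-1$, that is, $t_i^A(\kk)\le2i-1$. The last assertion follows from Backelin's theorem \cite{Ba}: if $t_i^A(\kk)\le c(i-1)+1$ for all $i\ge1$, then $A^{(t)}$ is Koszul for all $t\ge c$.
\end{proof}

To prove that $\A_G(R)$ itself is Koszul, we need two more lemmas. The first will be used for groups of even order. It controls degrees by means of minimal models, as in \cite{AP,ACI}.

\begin{lemma}\label{lem:two}
Let $B$ be a graded algebra, not necessarily standard graded.
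\begin{enumerate}[(i)]
\item Assume that $t_i^B(\kk)\le2i-1$ for all $i\ge1$. If $\sigma$ is a graded automorphism of $B$ with $\sigma^2=1$, then $t_i^{B^\sigma}(\kk)\le2i$ for all $i$.
\item Assume that $t_i^B(\kk)\le2i$ for all $i$. Then $B^{(2)}$ is Koszul.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (ii), let $\sigma$ act in degree $j$ as $(-1)^j$. In both cases we must show that $t_i^{B^\sigma}(\kk)\le2i$, where $B^\sigma$ has the grading inherited from $B$.

We recall the facts that we need about minimal models; see \cite[Section 7.2]{Av} and \cite{AP}. There is a quasi-isomorphism $T\to B$, where $T=\kk[X]$ is a differential graded algebra whose underlying algebra is free graded-commutative on $X=\bigoplus_{h\ge0}X_h$. Here $h$ is the homological degree. Each $X_h$ is finite dimensional, and its internal degrees lie between $h+1$ and $t^B_{h+1}(\kk)$.

One builds $T$ by choosing minimal generators of $B$ and then, step by step, adjoining variables that kill minimal generators of the superfluous homology. All these generators can be represented by eigenvectors of $\sigma$. So $\sigma$ acts on $T$ and $X=X^+\oplus X^-$ splits into eigenspaces. In case (ii), we take $X^-$ to be the part of odd internal degree. Write $|x|$ for the homological degree and $\deg x$ for the internal degree. Under either hypothesis,
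\[
\deg x\le2|x|+2\quad\text{for }x\in X^+,\qquad\deg x\le2|x|+1\quad\text{for }x\in X^-.
\]

Taking invariants is exact, so $T^\sigma\to B^\sigma$ is a quasi-isomorphism. Let $T'$ be the algebra $T^\sigma$ with its differential forgotten. It is the graded tensor product of $\kk[X^+]$ and the subalgebra of $\kk[X^-]$ spanned by the monomials of even length. Thus $T'$ is generated by $Y=X^+\oplus X^-X^-$, and
\[
\deg y\le2|y|+2\qquad\text{for all bihomogeneous }y\in Y.
\]

Give $T'$ a third grading in which $Y$ has degree one. For this grading, $T'$ is a Koszul associative algebra. Indeed, symmetric and exterior algebras are Koszul, and Koszulness of associative algebras passes to tensor products and Veronese subalgebras \cite{BF}. It does not matter that $X$ may be infinite dimensional, because each internal degree involves only finitely many variables. It follows that $\Tor_j^{T'}(\kk,\kk)$ is a subspace of $Y^{\otimes j}$. Hence its part of homological degree $h$ lies in internal degrees at most $2h+2j$.

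The reduced bar construction of $T^\sigma$ is a double complex, finite dimensional in each internal degree. Its total homology is $\Tor^{B^\sigma}(\kk,\kk)$. Its homology for the bar differential alone is $\Tor^{T'}(\kk,\kk)$. By the associated spectral sequence, $\Tor_i^{B^\sigma}(\kk,\kk)$ is filtered by subquotients of the parts above with $h+j=i$. So it lies in internal degrees at most $2i$.
\end{proof}

The second lemma will be used for groups of odd order. For polynomial rings, it is the bound on Koszul homology of \cite[Proposition 3.3]{BCR} and \cite[Corollary 4.5]{CS}. We include the proof of the version that we need.

\begin{lemma}\label{lem:homology}
Let $R$ be a Koszul $G$-algebra, let $C=(R^G)^{(e)}$, and let $s\ge s_e(G)$ be an integer. Let $D$ be a Koszul algebra with a homomorphism $D\to C$ that is surjective in degree one. Then $C$ is finite over $D$, and
\[
e\cdot t_q^D(C)\le(q+1)(s+1)-2\qquad\text{for all }q\ge0.
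\]
\end{lemma}
\begin{proof}
Multiply the degrees in $D$ and $C$ by $e$, so that $D\to R$ preserves degrees. Since $R_s\subseteq D_+R$, the $D$-module $R$ is finite, and $C$ is a direct summand of it. So it suffices to show that $t_q^D(R)\le(q+1)(s+1)-2$ in the new grading.

Let $F$ be the minimal resolution of $\kk$ over $D$, and let $Z_q$ and $B_q$ be the cycles and boundaries of $R\otimes_DF$, with $Z_0=R$. The free module $R\otimes_DF_q$ is generated in degree $qe$. The module $Z_q/B_q=\Tor^D_q(R,\kk)$ is annihilated by $D_+$, and hence by $R_s$.

Suppose that $\reg_RZ_q\le q(s+1)$, which is true for $q=0$. Then
\[
\tp(Z_q/B_q)\le q(s+1)+s-1,
\]
which is the desired bound. By Proposition \ref{prop:known}(i), we get $\reg_RB_q\le q(s+1)+s$. Since $e\le s$, it follows that
\[
\reg_RZ_{q+1}\le\max\{(q+1)e,\ \reg_RB_q+1\}\le(q+1)(s+1).
\]
The lemma follows by induction on $q$.
\end{proof}

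We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group of order $d$, and let $R$ be a Koszul $G$-algebra. If $d$ is even, or if some Sylow subgroup of $G$ is not cyclic, then $\A_G(R)$ is Koszul.
\end{theorem}
\begin{proof}
A $p$-group with no subgroup isomorphic to $(\ZZ/p)^2$ is cyclic or, for $p=2$, generalized quaternion of order at least $8$ \cite[Theorem 5.4.10]{Go}. If a Sylow $2$-subgroup of $G$ is cyclic and nontrivial, its generator acts on $G$ by left translation as an odd permutation, so $G$ has a subgroup of index $2$. Therefore at least one of the following five cases occurs.

\vskip1mm
\noindent\underline{Case 1:} $G$ has a subgroup $H$ of index $2$. By Corollary \ref{cor:rate}, the algebra $B=\A_H(R)$ satisfies $t_i^B(\kk)\le2i-1$. The group $G/H$ acts on $B$ with ring of invariants $C=(R^G)^{(d/2)}$. Lemma \ref{lem:two}(i) gives $t_i^C(\kk)\le2i$. By Lemma \ref{lem:two}(ii), $\A_G(R)=C^{(2)}$ is Koszul.

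\vskip1mm
\noindent\underline{Case 2:} $G$ contains $(\ZZ/2)^2$. By Proposition \ref{prop:klein}, Theorem \ref{thm:bound} applies with $e=d/2$ and $s=N=d$. After dividing degrees by $d/2$, it says that $C=(R^G)^{(d/2)}$ satisfies $t_i^C(\kk)\le2i$. We conclude again by Lemma \ref{lem:two}(ii).

\vskip1mm
\noindent\underline{Case 3:} a Sylow $2$-subgroup $P$ of $G$ is generalized quaternion. Let $O$ be the largest normal subgroup of $G$ of odd order. By the Brauer--Suzuki theorem \cite{BS}, the center of $G/O$ has order $2$. Let $L$ be its preimage in $G$. Since $O$ has index $2$ in $L$, Case 1 shows that $\A_L(R)$ is a Koszul $G/L$-algebra. A Sylow $2$-subgroup of $G/L$ is isomorphic to the quotient of $P$ by its center. This is dihedral of order at least $4$, so it contains $(\ZZ/2)^2$. By Case 2, $\A_G(R)=\A_{G/L}(\A_L(R))$ is Koszul.

\vskip1mm
\noindent\underline{Case 4:} $G$ contains $(\ZZ/p)^2$ for an odd prime $p$, and $d\ne9$. Write $d=mp^2$, and set $e=mp$ and $C=(R^G)^{(e)}$. By Proposition \ref{prop:norm} and (\ref{eq:reiher}),
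\[
s_e(G)+1\le2mp+2p-2\le pe.
\]
The last inequality is equivalent to $mp(p-2)\ge2p-2$. This holds if $p\ge5$, and also if $p=3$ and $m\ge2$. Lemma \ref{lem:homology} with $D=\Sym(C_1)$ now gives $t_q^D(C)\le p(q+1)$. By Lemma \ref{lem:transfer}, $\A_G(R)=C^{(p)}$ is Koszul.

\vskip1mm
\noindent\underline{Case 5:} $G=(\ZZ/3)^2$. Set $C=(R^G)^{(3)}$. Decompose $R_1=\bigoplus_\chi V_\chi$ according to the nine characters of $G$, and consider
\[
S=\Sym(R_1)=\bigotimes_\chi\Sym(V_\chi),\qquad D'=\bigotimes_\chi\Sym(V_\chi)^{(3)}.
\]
The algebra $D'$ is Koszul. It consists of invariants, so it maps to $C$.

For the moment, give $D'$ the grading inherited from $S$. As a $D'$-module, $S$ is a direct sum of tensor products of the modules $\bigoplus_k\Sym^{3k+j_\chi}(V_\chi)$ with $0\le j_\chi\le2$. Proposition \ref{prop:known}(ii) and the K\"unneth formula give $t_q^{D'}(S)\le3q+18$. Applying (\ref{eq:complex}) and Proposition \ref{prop:known}(iv) to the minimal resolution of $R$ over $S$, we get
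\[
t_q^{D'}(R)\le\max_{0\le i\le q}\{2i+3(q-i)+18\}=3q+18.
\]
Now $C$ is a direct summand of $R$. Returning to the standard grading of $D'$, we conclude that $\reg_{D'}C\le6$.

Let $D=D'\otimes\Sym(C_1)$. By (\ref{eq:variables}), we have $t_q^D(C)\le q+6$, which is at most $3(q+1)$ for $q\ge2$. On the other hand, $s_3(G)=9$, so Lemma \ref{lem:homology} gives $3\,t_q^D(C)\le10q+8$. Thus $t_0^D(C)\le2$ and $t_1^D(C)\le6$. Hence $t_q^D(C)\le3(q+1)$ for all $q$, and $\A_G(R)=C^{(3)}$ is Koszul by Lemma \ref{lem:transfer}.
\end{proof}

The next example shows that the hypothesis on $G$ cannot be dropped. It also cannot be weakened to ``$G$ is not cyclic of odd order''.

\begin{example}\label{ex:odd}
Let $R=\kk[x_0,x_1,x_2]$, and let $G$ be one of the following groups.
\begin{enumerate}[(i)]
\item The cyclic group generated by $\diag(\zeta^{-1},1,\zeta)$, where $\zeta$ has odd order $d\ge3$.
\item The non-abelian group of order $d=3q$ generated by $\diag(\zeta,\zeta^r,\zeta^{r^2})$ and the cyclic permutation of the variables. Here $q\equiv1\pmod3$ is prime, $\zeta$ has order $q$, and $r$ has order $3$ modulo $q$.
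\end{enumerate}
We show that $A=\A_G(R)$ is not quadratic. In both cases $x_0x_1x_2$ is invariant, so the ideal $I=A\cap x_0x_1x_2R$ has components $I_k=x_0x_1x_2R^G_{kd-3}$. For $k\ge3$, Proposition \ref{prop:norm} and averaging give $I_k=A_1I_{k-1}$. So, if $A$ were quadratic, $A/I$ would be quadratic too.

In case (i), a basis of $(A/I)_k$ consists of the monomials of degree $k$ in $x_0^d,x_1^d,x_2^d$ that involve at most two variables. In case (ii), a basis consists of the sums over the cyclic orbits of the monomials $x_0^{kd-b}x_1^b$ with $0\le b<kd$ and $q\mid b$. In both cases $\dim(A/I)_k=3k$ for $k\ge1$. Hence $A/I$ has three generators, no quadratic relation and one cubic relation, and it is not quadratic.

In particular, the bound $t\ge2$ in Corollary \ref{cor:rate} is sharp.
\end{example}

\begin{corollary}\label{cor:abelian}
Let $G\ne1$ be a finite abelian group, or more generally a finite nilpotent group. The following are equivalent.
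\begin{enumerate}[(i)]
\item $\A_G(\Sym V)$ is Koszul for every representation $V$ of $G$.
\item $\A_G(\Sym V)$ is quadratic for every representation $V$ of $G$.
\item $G$ is not cyclic of odd order.
\end{enumerate}
\end{corollary}
\begin{proof}
A nilpotent group with cyclic Sylow subgroups is cyclic, so (iii) implies (i) by Theorem \ref{thm:main}. Koszul algebras are quadratic, so (i) implies (ii). Finally, (ii) implies (iii) by Example \ref{ex:odd}(i).
\end{proof}

\begin{remark}\label{rem:CMN}
For a cyclic diagonal group $G\subset\GL(n+1,\kk)$ of order $d$, \cite[Conjecture 5.1]{CMN} predicts that the algebra generated by the invariants of degree $d$ is quadratic if and only if the same holds for the action on each triple of variables. If $d$ is even, all these algebras are Koszul by Theorem \ref{thm:main}, so the conjecture holds. This includes the groups generated by $\diag(1,\zeta,\zeta^2,\zeta^3)$ with $\zeta$ of even order $d$. For these, Koszulness was proved in \cite[Example 4.17]{CMN} when $d=4$ and left open there when $d=6$.
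\end{remark}

\begin{remark}\label{rem:char}
If $G$ is abelian, Corollary \ref{cor:rate} and Theorem \ref{thm:main} hold whenever the characteristic of $\kk$ does not divide $d$. Only Cases 1, 4 and 5 are needed. Apart from averaging, they use the characteristic only through Proposition \ref{prop:norm}, which has a direct proof for abelian groups. In its notation, $R_{s+2(m-1)e}=U^{2m-1}R_{s-e}$, and $U$ is spanned by eigenvectors of $G/H$. By \cite{EGZ}, any $2m-1$ such eigenvectors include $m$ whose product is invariant.
\end{remark}

\section{Open problems}\label{sec:open}
Theorem \ref{thm:main} does not decide what happens for a given representation of a group of odd order with cyclic Sylow subgroups, and our methods do not produce Gr\"obner bases. We end with the questions that this leaves open. In all of them, $R$ is a polynomial ring.

\begin{enumerate}
\item Let $G$ be cyclic of odd order. Is $\A_G(R)$ Koszul whenever it is quadratic? This is true in three variables \cite[Theorem 4.6]{CMN}.

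\item Which non-abelian groups of odd order with cyclic Sylow subgroups have a representation for which $\A_G(R)$ is not Koszul?

\item Let $G$ be abelian and not cyclic of odd order. Does the ideal of $X^G_{n,d}$ always have a quadratic Gr\"obner basis? By Corollary \ref{cor:abelian}, this is exactly what \cite[Conjecture 5.2]{CMN} asserts for these groups.

\item Does Theorem \ref{thm:main} hold for non-abelian groups in every characteristic that does not divide $d$?
\end{enumerate}

\end{document}
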